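\documentclass[reqno]{amsart}
\usepackage{amssymb,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{TheoIntro}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Def}[Theorem]{Definition}
\newtheorem*{Def*}{Definition}
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Rem}[Theorem]{Remark}
\newtheorem{Exa}[Theorem]{Example}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\res}{res}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcI}{\mathcal{I}}
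\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\Uev}{U^{\mathrm{ev}}}

\title{Harmonic analysis on the reflection equation algebra:\\ The Plancherel formula for quantum Hermitian matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $0<q<1$, the reflection equation algebra of quantum $GL(N)$ describes a quantum space of Hermitian matrices, on which the complex quantum group $GL_q(N,\C)$ acts. Its invertible part consists of quantizations of the symmetric spaces $GL(N,\C)/U(p,N-p)$. We prove the Plancherel formula for these quantum symmetric spaces, for all $N$ and all $p$. The $L^2$-space splits into $\min(p,N-p)+1$ families of unitary principal series, and we give the Fourier transform, the Plancherel measure and the multiplicities explicitly.
\end{abstract}

\maketitle

\section*{Introduction}

Fix $0<q<1$, and write
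\[
\hat R=\sum_{i,j}q^{-\delta_{ij}}e_{ji}\otimes e_{ij}+(q^{-1}-q)\sum_{i<j}e_{jj}\otimes e_{ii}
\]
for the braiding of the vector representation of quantum $GL(N)$. The \emph{reflection equation algebra} $\mcO_q(H(N))$ is the unital $*$-algebra presented by the entries of an $N\times N$ matrix $Z$ and the relations
\[
Z^*=Z,\qquad \hat R_{12}Z_{23}\hat R_{12}Z_{23}=Z_{23}\hat R_{12}Z_{23}\hat R_{12}.
\]
It plays the role of the polynomial functions on a quantum space of Hermitian matrices.

The points of this space are now understood. De Commer and Moore determined the possible eigenvalues of $Z$ and proved a law of inertia \cite{DCM1}, and they attached a \emph{shape} to each irreducible representation \cite{DCM2}. Moore then showed that shape and eigenvalues classify the irreducible representations \cite{Mo}. The subject of this paper is the harmonic analysis of the space.

Consider first the classical situation. Under $z\mapsto g^*zg$, the invertible Hermitian matrices fall into the orbits $GL(N,\C)/U(p,N-p)$, and the basic problem is to decompose the $L^2$-space of each orbit. This was done by Bopp and Harinck \cite{BH}, and for all spaces $G_\C/G_\R$ by Harinck \cite{Ha}. The $p$-adic analogue is due to Beuzart-Plessis \cite{BP}.

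In the quantum setting, $GL(N,\C)$ is replaced by the Drinfeld double $G_q=GL_q(N,\C)$ of the compact quantum group $U_q(N)$. The Plancherel formula for complex quantum groups themselves was found by Buffenoir and Roche in rank one \cite{BR} and by Voigt and Yuncken in general \cite{VY2}. It accounts for the definite matrices, whose stabilizer is compact. For the indefinite ones, De Commer has studied the invariant measures on the individual $U_q(N)$-orbits \cite{DC}, but to our knowledge no Plancherel formula has been obtained. We prove it here.

Choose $\zeta_+>0>\zeta_-$ and put
\[
\LL=\zeta_+q^{2\Z}\cup\zeta_-q^{2\Z}\subseteq\R .
\]
By \cite{DCM1}, the eigenvalues of $Z$ in an irreducible representation of full rank are $N$ distinct points of such a lattice. Let $\Lambda$ be the set of $N$-element subsets of $\LL$, and $\Lambda_p\subseteq \Lambda$ the set of those with $p$ positive elements. Each $\lambda\in\Lambda$ labels a quantum $U(N)$-orbit. The orbits with $\lambda\in\Lambda_p$ together form a quantization $X_p$ of $GL(N,\C)/U(p,N-p)$, and we put $X=\sqcup_pX_p$. The invariant measure gives the orbit $\lambda=\{z_1,\ldots,z_N\}$ the mass $d(\lambda)^2$, where
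\[
d(\lambda)=\prod_{i<j}\frac{|z_i-z_j|}{|z_iz_j|^{1/2}}.
\]
This is the Jackson integral version of $|\det z|^{-N}dz$.

The unitary principal series $H_{\mu,t}$ of $G_q$ are labelled by $(\mu,t)\in\Z^N\times\T^N$, up to permutation. The following ones will occur.

\begin{Def*}
For $0\le k\le N/2$, let $\Omega_k$ be the set of $\omega=(m,s)$ with $m\in\Z_{>0}^k$ and with $s\in\T^{N-k}$ having distinct coordinates. Put $H_\omega=H_{\mu,\hat s}$, where
\[
\mu=(m_1,-m_1,\ldots,m_k,-m_k,0,\ldots,0),\qquad \hat s=(s_1,s_1,\ldots,s_k,s_k,s_{k+1},\ldots,s_{N-k}).
\]
We give $\Omega_k$ the measure
\[
d\omega=\prod_{j=1}^k(q^{-m_j}-q^{m_j})\,ds,
\]
with $ds$ the Haar probability measure. We write $\Omega_k^+\subseteq\Omega_k$ for the subset on which the arguments, taken in $[0,2\pi)$, increase along $s_1,\ldots,s_k$ and along $s_{k+1},\ldots,s_{N-k}$.
\end{Def*}

The $H_\omega$ with $\omega\in\sqcup_k\Omega_k^+$ are irreducible and pairwise inequivalent.

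\begin{TheoIntro}\label{TheoA}
For all $N$, $p$ and $\zeta_\pm$, there is a unitary equivalence of $G_q$-representations
\[
L^2(X_p)\;\cong\;\bigoplus_{k=0}^{\min(p,N-p)}\ \int^{\oplus}_{\Omega_k^+}H_\omega^{\oplus\binom{N-2k}{p-k}}\,d\omega .
\]
\end{TheoIntro}

The multiplicities count shapes. After a permutation of the basis, an invertible shape matrix of \cite{DCM2} consists of $k$ off-diagonal $2\times2$ blocks and a list $\eta$ of $N-2k$ signs. To each such list we attach an explicit Fourier transform $\mcF_{\omega,\eta}$ with values in $H_\omega$.

\begin{TheoIntro}\label{TheoB}
For compactly supported $U_q(N)$-finite functions $f,g$ on $X$,
\[
\langle f,g\rangle=\sum_{k}\ \sum_{\eta\in\{\pm\}^{N-2k}}\ \int_{\Omega_k^+}\langle\mcF_{\omega,\eta}f,\mcF_{\omega,\eta}g\rangle\,d\omega ,
\]
and the maps $\mcF_{\omega,\eta}$ implement the equivalences of Theorem \ref{TheoA}.
\end{TheoIntro}

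The Fourier transforms are built from traces of intertwiners. Such traces were studied by Etingof and Kirillov \cite{EK} for finite-dimensional modules. For generic Verma modules, their Weyl group symmetry, resonance relations and orthogonality on a distant contour are due to Etingof, Styrkas and Varchenko \cite{ES,EV1,EV2}. We need these facts in a form which is polynomial in the eigenvalues of $Z$, and we include proofs. We then shift the contour to the unitary torus, in the manner of Langlands and of Heckman and Opdam \cite{HO}. Two new facts make the shift computable. The integrand satisfies vanishing conditions, similar to the wheel conditions of Feigin and Odesskii, which allow only residues that pair a positive eigenvalue with a negative one. Moreover, since $\zeta_+\zeta_-<0$, each of these residues is a positive multiple of a square.

The paper is arranged as follows. Section \ref{SecSpace} constructs the representation $L^2(X)$. Section \ref{SecTrace} develops the trace functions. Section \ref{SecPlanch} defines the Fourier transform and proves both theorems. We treat only the general linear group, and only invertible matrices.

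We close the introduction with some notation. We put $P=\Z^N$, with its standard inner product and simple roots $\alpha_i=e_i-e_{i+1}$, and $\rho=(N-1,\ldots,1,0)$. The simple transpositions in $\Sym(N)$ are $\sigma_i$. For $t\in(\C^\times)^N$ and $\mu\in P$ we write
\[
t^\mu=\prod_it_i^{\mu_i},\qquad q^\mu=(q^{\mu_1},\ldots,q^{\mu_N}),\qquad t^\dagger=\bar t^{-1},\qquad \delta(t)=\prod_{i<j}(t_i-t_j).
\]
We call $n\in P$ \emph{strictly dominant} if $n_1>\cdots>n_N$. We will use that distinct characters of $P$ are linearly independent on the set of such $n$, and likewise on the larger set where the inequalities are imposed only within two blocks. For a rational function $G$ with poles on divisors $t^\alpha=c$, with $\alpha$ a root, $\CT G$ is the mean of $G$ over a torus with $|t_1|\gg\cdots\gg|t_N|$. Equivalently, it is the constant term of the expansion of $G$ in the $t^{-\alpha_i}$. At a pole of order at most one we put
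\[
\res_{t^\alpha=c}G=\big((t^\alpha/c-1)G\big)\big|_{t^\alpha=c}.
\]
Inner products are antilinear in the first variable, and $[m]=(q^{-m}-q^m)/(q^{-1}-q)$.

\section{The quantum symmetric space}\label{SecSpace}

\subsection{Big cell representations}

Let $U$ be the Hopf $*$-algebra $U_q(\mathfrak u(N))$. We use generators $K_\nu=K_\nu^*$ for $\nu\in P$, $E_i$, and $F_i=E_i^*$. Thus $F_i$ is the usual Drinfeld--Jimbo generator multiplied by $K_i=K_{\alpha_i}$, and
\begin{gather}
K_\nu E_iK_\nu^{-1}=q^{(\nu,\alpha_i)}E_i,\qquad E_iF_j-q^{-(\alpha_i,\alpha_j)}F_jE_i=\delta_{ij}\frac{1-K_i^2}{q^{-1}-q},\label{EqRel}\\
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad\Delta(F_i)=F_i\otimes1+K_i\otimes F_i.\nonumber
\end{gather}
Let $\mcC$ be the category of finite-dimensional unitary $U$-modules of type $1$, with weight spaces $V[\mu]$.

Let $\Uev$ be the $*$-subalgebra generated by the $E_i$, $F_i$ and $K_{2\nu}$. It satisfies $\Delta(\Uev)\subseteq U\otimes\Uev$, and is stable under $\ad(u)x=u_{(1)}xS(u_{(2)})$. Let $\mcA$ be its $\ad$-finite part. This is a $*$-algebra with $\Delta(\mcA)\subseteq U\otimes\mcA$, and it contains $K_{-2\nu}$ for all dominant $\nu$ \cite{JL}. The Cholesky decomposition $Z=T^*T$ identifies $\mcA$ with $\mcO_q(H(N))$, localized at the quantum determinant \cite{DCM1}. Under this identification, $\ad$ is the conjugation action of quantum $U(N)$, and $\Delta$ is the action of the quantum triangular group.

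For $\zeta\in(\C^\times)^N$, call a $\Uev$-module \emph{$\zeta$-graded} if $M=\oplus_{\mu\in P}M[\mu]$ with $K_{-2\nu}$ acting on $M[\mu]$ as $\zeta^\nu q^{-2(\nu,\mu)}$. We let $t$ act on $M[\mu]$ as $t^\mu$. After a choice of square roots of the $\zeta_i$ these are $U$-modules, so Verma and parabolic Verma modules exist and have their usual characters. A $\zeta$-graded module of highest weight $n-\rho$ is said to have \emph{parameter} $z=\zeta q^{-2n}$. The centre of $\mcA$ is the algebra of symmetric Laurent polynomials in $N$ variables, a central element $c$ acting on such a module by $c(z)$. Up to a common factor, the $z_i$ are the eigenvalues of $Z$.

Let $z\in\LL^N$ have distinct entries. We write $\epsilon(z)\in\{\pm\}^N$ for its pattern of signs, and define $n(z)\in P$ by $z_i=\zeta_{\epsilon(z)_i}q^{-2n(z)_i}$. We call $z$ \emph{standard} if the positive entries come first and the modulus decreases within each of the two blocks. Its sign pattern is then
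\[
\epsilon^p=(+,\ldots,+,-,\ldots,-),\qquad\text{with $p$ plus signs}.
\]
In general, $\sgn(z)$ denotes the sign of the permutation which makes $z$ standard.

For $\lambda\in\Lambda_p$ with standard ordering $z$, let $M_\lambda$ be the parabolic Verma module with parameter $z$ for the Levi factor $GL(p)\times GL(N-p)$, graded with respect to $(\zeta_+,\ldots,\zeta_+,\zeta_-,\ldots,\zeta_-)$. Then
\begin{equation}\label{EqChar}
\delta(t)\ch M_\lambda(t)=\sum_{z}\sgn(z)\,t^{n(z)},
\end{equation}
the sum being over the orderings $z$ of $\lambda$ with $\epsilon(z)=\epsilon^p$. The module $M_\lambda$ is irreducible. Indeed, the parameter of a singular vector is an ordering of $\lambda$, by the action of the centre, and it is standard since $M_\lambda$ is locally finite for the Levi factor.

From \cite{DCM1} (see also \cite[Section 2]{Mo}) we take the following result: \emph{the irreducible highest weight module with a standard parameter $z\in\LL^N$ carries an inner product for which $\Uev$ acts by a $*$-representation.} Its completion is a big cell representation of $\mcO_q(H(N))$.

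It follows that for $W\in\mcC$, the module $W\otimes M_\lambda$ is unitary and locally finite for the Levi factor. Hence it is a finite orthogonal sum of modules $M_{\lambda'}$ with $\lambda'\in\Lambda_p$.

\subsection{Representations of the complex quantum group}

We describe unitary representations of $G_q$ through their multiplicity spaces, that is, as representations of the tube algebra of $\mcC$ \cite{GJ,NY1,NY2}. In this language, a unitary representation is a linear $*$-functor $H$ from $\mcC$ to Hilbert spaces, together with natural unitaries
\[
r_{V,W}\colon H(V\otimes W)\to H(W\otimes V)
\]
such that
\begin{equation}\label{EqRot}
r_{V,\C}=1,\qquad r_{V,W\otimes W'}=r_{W'\otimes V,W}\,r_{V\otimes W,W'} .
\end{equation}
Here $H(V)$ is the space of $U$-invariant vectors in the tensor product of $V$ with the representation space, and $r$ records the action of the triangular group. Intertwiners are the natural transformations which commute with $r$.

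For $\mu\in P$ and $t\in(\C^\times)^N$, the \emph{principal series} is
\[
H_{\mu,t}(V)=V[\mu],\qquad r_{V,W}(v\otimes w)=tw\otimes v .
\]
It is unitary for $t\in\T^N$. \emph{The unitary principal series are irreducible, and $H_{\mu,t}\cong H_{\mu',t'}$ only if $(\mu',t')$ is a permutation of $(\mu,t)$.} This is proved in \cite[Chapter 6]{VY1} for the double of $SU_q(N)$. We need only the case $\sum\mu_i=0$, which reduces to that statement: $\det t$ is detected by taking for $W$ the determinant representation, and rescaling $t$ multiplies $r_{V,W}$ by a scalar for irreducible $W$.

\subsection{The invariant measure}

The image $\mcO_\lambda$ of $\mcA$ in $\End(M_\lambda)$ is the function algebra of the quantum $U(N)$-orbit $\lambda$. The compactly supported $U$-finite functions on $X$ form the algebra $\oplus_\lambda\mcO_\lambda$. To describe its multiplicity spaces, put
\[
\mcI(V)=\{a\in V\otimes\mcA\mid \Delta(u)a=au\text{ for all }u\in U\},\qquad V\in\mcC .
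\]
This is the space of invariant vectors in $V\otimes\mcA$. An element $a\in\mcI(V)$ defines an intertwiner $M\to V\otimes M$ for every $\Uev$-module $M$. For $a=\sum v_i\otimes a_i$ and $b=\sum w_j\otimes b_j$ in $\mcI(V)$, the element $a^*b=\sum\langle v_i,w_j\rangle a_i^*b_j$ is central.

\begin{Def}
Let $H_X(V)$ be the space of finitely supported families $f=(f_\lambda)_{\lambda\in\Lambda}$, with $f_\lambda\colon M_\lambda\to V\otimes M_\lambda$ in the image of $\mcI(V)$. Its inner product is
\[
\langle f,g\rangle=\sum_\lambda d(\lambda)^2\,f_\lambda^*g_\lambda .
\]
\end{Def}

Each $f_\lambda^*g_\lambda$ is a scalar, so this is the inner product obtained by giving the orbit $\lambda$ its invariant state and the mass $d(\lambda)^2$.

An element $f\in H_X(V)$ defines an intertwiner $f_M\colon M\to V\otimes M$ on every finite sum $M$ of modules $M_\lambda$. In particular it acts on tensor products with objects of $\mcC$, and this is the action of the triangular group. With $\iota\colon\C\to W\otimes\bar W$ part of a standard solution of the conjugate equations, the corresponding maps $r$ are
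\begin{equation}\label{EqRotX}
(r_{V,W}f)_\lambda=(1_{W\otimes V}\otimes\iota^*\otimes1)(1_W\otimes f_{\bar W\otimes M_\lambda})(\iota\otimes1),\qquad f\in H_X(V\otimes W).
\end{equation}
They are natural and satisfy \eqref{EqRot}. They take values in $H_X(W\otimes V)$, because $\Delta(\mcA)\subseteq U\otimes\mcA$ and because, the centre separating the $\lambda$, the family $f$ agrees with a single element of $\mcI(V\otimes W)$ on any finite set of orbits.

There is an isometric decomposition
\[
\Hom(M_{\lambda'},V\otimes W\otimes M_{\lambda'})=\bigoplus_\lambda\Hom(M_{\lambda'},V\otimes M_\lambda)\otimes\Hom(M_\lambda,W\otimes M_{\lambda'}),
\]
in which $A\otimes B$ corresponds to $(1\otimes B)A$. Summing over $\lambda'$, we obtain a unitary \emph{swap} $(1\otimes B)A\mapsto(1\otimes A)B$.

\begin{Prop}\label{PropSwap}
The map $r_{V,W}$ acts on the family $(d(\lambda)f_\lambda)_\lambda$ by the swap. In particular it is unitary.
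\end{Prop}

\begin{proof}
Both operations are natural and satisfy \eqref{EqRot}, so we may assume that $W$ is $\C^N$ or its conjugate. Let $z$ be the standard ordering of $\lambda$. By \eqref{EqChar}, $\bar W\otimes M_\lambda$ is multiplicity free. Its summands have the parameters $zq^{-2\mu}$, where $\mu$ runs over those weights of $\bar W$ for which the entries stay distinct.

Let $\gamma\colon M_{\lambda'}\to\bar W\otimes M_\lambda$ be an isometric intertwiner, and put $\tilde\gamma=(1\otimes\gamma^*)(\iota\otimes1)$, which spans $\Hom(M_\lambda,W\otimes M_{\lambda'})$. Take $f$ supported at $\lambda'$. If we decompose $f_{\lambda'}$ as above, then \eqref{EqRotX} sends the component $(1\otimes B)A$ through $M_\lambda$ to
\[
(\tilde\gamma^*B)\,(1\otimes A)\tilde\gamma=(\tilde\gamma^*\tilde\gamma)\,(1\otimes A)B,
\]
and the other components do not contribute at $\lambda$. So we must show that $\tilde\gamma^*\tilde\gamma=d(\lambda')/d(\lambda)$.

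For central $c\in\mcA$, the partial trace $c_W=(\iota^*\otimes1)(1\otimes\Delta(c))(\iota\otimes1)$ is central, and
\[
c_W(z)=\sum_{\mu}q^{(N-1)\sum_i\mu_i}\,\frac{\delta(zq^{-2\mu})}{\delta(z)}\,c(zq^{-2\mu}),
\]
the sum being over the weights of $\bar W$. Indeed, for $z=q^{-2n}$ with $n$ strictly dominant the coefficients are the ratios of quantum dimensions, and such $z$ are Zariski dense. Now choose $c$ to be $1$ at $\lambda'$ and $0$ at the other summands. Then $\Delta(c)$ acts as $\gamma\gamma^*$, so that $\tilde\gamma^*\tilde\gamma=c_W(z)=d(\lambda')/d(\lambda)$.
\end{proof}

The completion of $H_X$ is therefore a unitary representation of $G_q$. This is $L^2(X)$, and $L^2(X_p)$ is the summand supported on $\Lambda_p$.

\section{Trace functions and their residues}\label{SecTrace}

For a graded module $M$ and an intertwiner $\phi\colon M\to V\otimes M$, put
\[
\Theta_\phi(t)=(\mathrm{id}\otimes\Tr_M)(\phi\,t)\in V[0].
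\]
For highest weight modules this is a formal series in the $t^{-\alpha_i}$, times a monomial. If $A\colon M\to V\otimes M'$ and $B\colon M'\to W\otimes M$ are intertwiners, then the cyclicity of the trace gives
\begin{equation}\label{EqCyc}
\Theta_{(1\otimes A)B}(t)=r_{V,W}\,\Theta_{(1\otimes B)A}(t),
\end{equation}
where $r$ is that of $H_{0,t}$.

\subsection{Traces on finite-dimensional modules}

Let $U_i\subseteq U$ be generated by $E_i$, $F_i$ and the $K_\nu$. Let $C_i(t)$ be the operator on $V[0]$ which acts, on the part lying in $(2\ell+1)$-dimensional irreducible $U_i$-modules, by the scalar
\[
\prod_{j=1}^{\ell}\frac{u-q^{2j}}{1-q^{2j}u},\qquad u=t^{\alpha_i}.
\]
Then $C_i(t)=1$ if $u=1$, and
\begin{equation}\label{EqCUnit}
C_i(\sigma_it)C_i(t)=1=C_i(t^\dagger)^*C_i(t).
\end{equation}

The next lemma is essentially in \cite{EK}.

\begin{Lem}\label{LemFin}
Let $M,M',V\in\mcC$, and let $\phi\colon M\to V\otimes M$ and $\phi'\colon M'\to V\otimes M'$ be intertwiners.
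\begin{enumerate}
\item $E_i^m\Theta_\phi(t)$ is divisible by $\prod_{j=1}^m(1-q^{2j}t^{\alpha_i})$.
\item The function $\langle\Theta_\phi(t^\dagger),\Theta_{\phi'}(t)\rangle$ is symmetric in $t$. For irreducible $M,M'$, its integral over $\T^N$ against $|\delta(t)|^2dt/N!$ is $\phi^*\phi'$ if $M=M'$, and is $0$ if $M\not\cong M'$.
\item $\Theta_\phi(\sigma_it)=C_i(t)\Theta_\phi(t)$.
\end{enumerate}
The same holds for $U_i$-modules, with $\Sym(N)$ replaced by $\{1,\sigma_i\}$ and with the corresponding Weyl measure.
\end{Lem}

\begin{proof}
(1) Put $\Theta_j=(\mathrm{id}\otimes\Tr)(\phi E_i^jt)\in V[j\alpha_i]$. Multiply $\Delta(E_i)\phi=\phi E_i$ on the right by $E_i^jt$ and take traces. This gives $E_i\Theta_j=(1-q^{2j+2}t^{\alpha_i})\Theta_{j+1}$.

(2) The operator $\Xi(x)=\phi^*(1\otimes x)\phi'$ on $\Hom_\C(M',M)$ commutes with the right action $x\triangleleft u=S(u_{(1)})xu_{(2)}$. The function in question is the trace of $x\mapsto\Xi(t^{-1}xt)$. It is thus a combination of irreducible characters, the coefficients being the traces of $\Xi$ on the multiplicity spaces. The integral picks out the trace of $\Xi$ on $\Hom_U(M',M)$. The proofs of (1) and (2) apply verbatim to $U_i$.

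(3) We may work over $U_i$, with $V$ irreducible of dimension $2\ell+1$ and $V[0]\ne0$. Let $M_0$ be the irreducible $U_i$-module with highest weight $\ell e_i$, and let $\phi_0\colon M_0\to V\otimes M_0$ be non-zero. Then $\Theta_{\phi_0}$ is a homogeneous polynomial of degree $\ell$ in $t_i,t_{i+1}$, which is non-zero by (2). As $E_i^\ell$ is injective on $V[0]$, part (1) shows that
\begin{equation}\label{EqGround}
\Theta_{\phi_0}(t)=\prod_{j=1}^\ell(t_{i+1}-q^{2j}t_i)\,v_0,\qquad 0\neq v_0\in V[0].
\end{equation}
Applying (2) to $\phi_0$ and $\phi$, we find that $\prod_j(t_i-q^{2j}t_{i+1})\Theta_\phi(t)$ is invariant under $\sigma_i$. This is the assertion.
\end{proof}

\begin{Lem}\label{LemInt}
Let $m\geq1$.
\begin{enumerate}
\item Away from its poles, $C_i(t)$ is an intertwiner $H_{0,t}\to H_{0,\sigma_it}$.
\item If $(\mu,\alpha_i)=0$ and $t^{\alpha_i}=q^{-2m}$, then $E_i^m$ is an intertwiner $H_{\mu,t}\to H_{\mu+m\alpha_i,\,tq^{m\alpha_i}}$.
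\item On $V[0]$ we have
\[
\res_{t^{\alpha_i}=q^{-2m}}C_i(t)=(-1)^m\kappa_mF_i^mE_i^m,\qquad\kappa_m=q^{-m(m+1)}\,\frac{q^{-m}-q^m}{([m]!)^2}.
\]
\end{enumerate}
\end{Lem}

\begin{proof}
(1) By \eqref{EqGround}, for generic $t$ the space $(V\otimes W)[0]$ is spanned by vectors $\Theta_\phi(t)$, with $\phi\colon M\to V\otimes W\otimes M$ an intertwiner of finite-dimensional $U_i$-modules. Write $\phi=(1\otimes B)A$ with $A=\phi$ and $B=1_{W\otimes M}$. On $\Theta_\phi(t)$, the required identity then follows from \eqref{EqCyc} and Lemma \ref{LemFin}(3).

(2) Let $v\otimes w$ have weight $\mu$, with $K_iv=q^hv$ and so $K_iw=q^{-h}w$. Then
\[
E_i^m(v\otimes w)=\sum_j\binom mj_{q^2}q^{(m-j)h}E_i^jv\otimes E_i^{m-j}w,\qquad
E_i^m(w\otimes v)=\sum_j\binom mj_{q^2}q^{-jh}E_i^{m-j}w\otimes E_i^jv .
\]
The element $t'=tq^{m\alpha_i}$ commutes with $E_i$, and $t'w=q^{-mh}tw$. The assertion follows by comparing terms.

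(3) Consider a $(2\ell+1)$-dimensional irreducible $U_i$-module. Both sides vanish if $\ell<m$. For $\ell\ge m$, the left side is
\[
-\frac{\prod_{j=1}^\ell(q^{-2m}-q^{2j})}{\prod_{j\le\ell,\,j\neq m}(1-q^{2j-2m})}=(-1)^m(q^{-1}-q)\frac{[\ell+m]!}{[\ell-m]!\,[m]!\,[m-1]!},
\]
while $F_i^mE_i^m=q^{m(m+1)}[\ell+m]!/[\ell-m]!$ on the zero weight space.
\end{proof}

\subsection{The universal trace function}

We write $\Theta_a^M$ for the trace of $a\in\mcI(V)$ on $M$. Let $L=L(V)$ be the largest $j\geq 0$ such that $V[j\alpha]\neq0$ for a root $\alpha$, with $L=0$ if there is none.

\begin{Prop}\label{PropPsi}
For $a\in\mcI(V)$ there is a unique $V[0]$-valued function $\psi_a(z,t)$, a Laurent polynomial in $z$ with coefficients rational in $t$, with the following property. If $M$ is a $\zeta$-graded highest weight module for which $\delta(t)\ch M(t)=\sum_nc_nt^n$ is a finite sum, then
\begin{equation}\label{EqUniv}
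\delta(t)\Theta_a^M(t)=\sum_nc_n\,t^n\,\psi_a(\zeta q^{-2n},t).
\end{equation}
Moreover:
\begin{enumerate}
\item $\psi_a(\sigma_iz,\sigma_it)=C_i(t)\psi_a(z,t)$.
\item The poles of $\psi_a$ are simple, and lie on the divisors $t^\alpha=q^{2m}$ with $\alpha$ a positive root and $1\le m\le L$.
\item On $t^{\alpha_i}=q^{2m}$, with $m\geq1$, we have $\res\psi_a(z,t)=(-1)^{m-1}\kappa_mF_i^mE_i^m\psi_a(\sigma_iz,\sigma_it)$.
\item On $t^{\alpha_i}=q^{-2m}$, with $m\geq1$, we have $E_i^m\psi_a(z,t)=z^{-m\alpha_i}E_i^m\psi_a(\sigma_iz,t)$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $x=K_{-2\nu}\mathbf F\mathbf E$, where $\mathbf E$ and $\mathbf F$ are words in the $E_i$ and the $F_i$ of weights $\beta$ and $-\beta$, with $\beta\neq0$. By cyclicity and \eqref{EqRel}, the series $(1-q^{2(\nu,\beta)-(\beta,\beta)}t^{-\beta})\Tr_M(xt)$ is a combination of traces of shorter words, with coefficients independent of $M$. By induction, there are finitely many rational functions $b_\nu$ such that, for all $M$,
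\[
\Theta_a^M(t)=\sum_\nu b_\nu(t)\Tr_M(K_{-2\nu}t)=\sum_\nu b_\nu(t)\,\zeta^\nu\ch M(tq^{-2\nu}).
\]
Hence $\psi_a(z,t)=\sum_\nu b_\nu(t)\,z^\nu\,\delta(t)/\delta(tq^{-2\nu})$ satisfies \eqref{EqUniv}. Uniqueness follows by taking Verma modules.

For $n$ strictly dominant and $M\in\mcC$ irreducible of highest weight $n-\rho$, we obtain the Laurent polynomial
\begin{equation}\label{EqPhi}
\Phi_a^n(t):=\delta(t)\Theta_a^M(t)=\sum_{w\in\Sym(N)}\sgn(w)\,t^{wn}\,\psi_a(q^{-2wn},t).
\end{equation}
Call $t$ \emph{general} if $t^\alpha\notin q^{2\Z}$ for all roots $\alpha$. For such $t$, the characters $n\mapsto(tq^{-2\nu})^{wn}$ are distinct for distinct pairs $(w,\nu)$. So if $\sum_wt^{wn}G_w(q^{-2wn})=0$ for all strictly dominant $n$, with Laurent polynomials $G_w$, then all $G_w$ vanish. We refer to this as \emph{independence}.

(1) By Lemma \ref{LemFin}(3), $\Phi_a^n(\sigma_it)=-C_i(t)\Phi_a^n(t)$. Insert \eqref{EqPhi} and use independence.

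(2) A divisor which is not of the form $t^\alpha=q^{2m}$, $m\in\Z$, has a dense set of general points. Since $\Phi_a^n$ has no poles, independence shows that the leading polar coefficient of $\psi_a$ along such a divisor is zero. So there is no pole there.

Next consider a simple root, and put $u=t^{\alpha_i}$. A Verma module $M$ is free over $\C[F_i]$. Choose a basis $\{F_i^kb\}$ of weight vectors; only finitely many $b$ have their weight in a given coset of $\Z\alpha_i$. Let $v_{j,b}\in V[j\alpha_i]$ be the coefficient of $F_i^jb$ in $a(b)$. We have
\[
a(F_i^kb)=\Delta(F_i)^ka(b),\qquad\Delta(F_i)^k=\sum_j\binom kj_{q^2}K_i^{k-j}F_i^j\otimes F_i^{k-j}.
\]
So the coefficient of $F_i^kb$ in $a(F_i^kb)$ is $\sum_{j\le L}\binom kj_{q^2}F_i^jv_{j,b}$. Summing over $k$ gives
\[
\Theta_a^M(t)=\sum_b t^{\mathrm{wt}(b)}\sum_{j\le L}\frac{u^{-j}}{\prod_{l=0}^j(1-q^{2l}u^{-1})}\,F_i^jv_{j,b}.
\]
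Up to a monomial, $\prod_{l=0}^L(1-q^{2l}u^{-1})\Theta_a^M(t)$ is therefore a power series in the $t^{-\alpha_j}$, $j\neq i$, with coefficients polynomial in $u^{-1}$. Such a series can be specialized at any $u=c\ne0$. If it is the expansion of a fraction whose denominator vanishes on $u=c$, then the numerator vanishes there too. So it has no pole along $u=c$. As $\delta$ cancels the factor with $l=0$, this proves (2) for simple roots.

If $\alpha$ is positive and not simple, choose $i$ such that $\sigma_i\alpha$ is positive of smaller height. The operator $C_i(t)$ is regular and invertible at the generic point of $t^\alpha=c$. So (1) and induction on the height finish the proof of (2).

(3) By (1), $\psi_a(z,t)=C_i(\sigma_it)\psi_a(\sigma_iz,\sigma_it)$, and by (2) the last factor is regular along the divisor. Apply Lemma \ref{LemInt}(3), noting that inverting $u$ changes the sign of the residue.

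(4) On this divisor, $E_i^m\Phi_a^n=0$ by Lemma \ref{LemFin}(1), and $t^{\sigma_in}=t^nz^{-m\alpha_i}$ for $z=q^{-2n}$. Let $G(z)$ be the difference of the two sides of (4). Grouping the terms $w$ and $\sigma_iw$ in \eqref{EqPhi}, we get $\sum_w\sgn(w)t^{wn}G(q^{-2wn})=0$, with $w$ running over coset representatives. If $t^\alpha\notin q^{2\Z}$ for all roots $\alpha\ne\pm\alpha_i$, the characters occurring here are still distinct. Hence $G=0$.
\end{proof}

\subsection{Orthogonality}

\begin{Prop}\label{PropOrth}
For $a,b\in\mcI(V)$, $\beta\in P$ and $z\in(\R^\times)^N$,
\[
\CT\ t^\beta\big\langle\psi_a(z,t^\dagger),\psi_b(zq^{-2\beta},t)\big\rangle=\delta_{\beta,0}\,(a^*b)(z).
\]
\end{Prop}

\begin{proof}
For $n$ strictly dominant, put $G_z(t)=\langle\Phi_a^n(t^\dagger),\psi_b(z,t)\rangle$. By \eqref{EqCUnit} and the symmetries of $\Phi_a^n$ and $\psi_b$,
\begin{equation}\label{EqGSym}
G_{wz}(wt)=\sgn(w)G_z(t).
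\end{equation}
Along $t^{\alpha_i}=q^{2m}$, the residue of $\psi_b$ lies in the image of $F_i^m$, while $E_i^m\Phi_a^n(t^\dagger)=0$. So $G_z$ has no pole there, for any $z$. By \eqref{EqGSym} the same holds for all positive roots, and $G_z$ is a Laurent polynomial.

Let $n'$ be strictly dominant as well. Then
\[
\langle\Phi_a^n(t^\dagger),\Phi_b^{n'}(t)\rangle=\sum_w\sgn(w)\,t^{wn'}G_{q^{-2wn'}}(t),
\]
and by \eqref{EqGSym} all terms have the same constant term. Take the term of the longest element $w_0$. Lemma \ref{LemFin}(2) and \eqref{EqPhi} give
\[
\delta_{n,n'}\,(a^*b)(q^{-2n})=\sum_w\sgn(ww_0)\,\CT\ t^{w_0n'-wn}\big\langle\psi_a(q^{-2wn},t^\dagger),\psi_b(q^{-2w_0n'},t)\big\rangle .
\]

The exponents in the expansion of the last inner product lie below a fixed finite set of weights in the dominance order, independently of $n$ and $n'$. Put $n'=n+w_0\beta$, and let all differences $n_i-n_{i+1}$ be large. For $w\neq w_0$, the weight $wn-w_0n$ is a sum of many positive roots, so the term of $w$ vanishes. The remaining term is the asserted identity at $z=q^{-2w_0n}$. Such points are Zariski dense, and both sides are Laurent polynomials in $z$.
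\end{proof}

\section{The Plancherel formula}\label{SecPlanch}

\subsection{The Fourier transform}

Let $f\in H_X(V)$, and lift each $f_\lambda$ to $a_\lambda\in\mcI(V)$, with $a_\lambda=0$ for almost all $\lambda$. For a sign pattern $\epsilon\in\{\pm\}^N$, put
\begin{equation}\label{EqDefPsi}
\Psi_f^\epsilon(t)=\sum_{\lambda\in\Lambda}d(\lambda)\sum_{z}\sgn(z)\,t^{n(z)}\,\psi_{a_\lambda}(z,t),
\end{equation}
where $z$ runs over the orderings of $\lambda$ with $\epsilon(z)=\epsilon$. Write $\theta=|\zeta_+/\zeta_-|$.

\begin{Lem}\label{LemPsi}
The rational function $\Psi_f^\epsilon$ depends only on $f$. Away from its poles, $f\mapsto\Psi_f^\epsilon(t)$ is an intertwiner $H_X\to H_{0,t}$. Moreover, for $m\geq1$:
\begin{enumerate}
\item $\Psi_f^{\sigma_i\epsilon}(\sigma_it)=-C_i(t)\Psi_f^\epsilon(t)$.
\item If $\epsilon_i=\epsilon_{i+1}$, then $E_i^m\Psi_f^\epsilon(t)=0$ on $t^{\alpha_i}=q^{-2m}$, and $\Psi_f^\epsilon(t)=0$ on $t^{\alpha_i}=1$.
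\item If $(\epsilon_i,\epsilon_{i+1})=(+,-)$, then $\res\Psi_f^\epsilon(t)=-\theta^m\kappa_mF_i^mE_i^m\Psi_f^\epsilon(\sigma_it)$ on $t^{\alpha_i}=q^{2m}$.
\item The poles of $\Psi_f^\epsilon$ are simple, and lie on the divisors $t_a/t_b=q^{2l}$ with $a<b$, $\epsilon_a\neq\epsilon_b$ and $1\le l\le L$.
\end{enumerate}
\end{Lem}

\begin{proof}
Part (1) follows from Proposition \ref{PropPsi}(1). By \eqref{EqChar} and \eqref{EqUniv},
\[
\Psi_f^{\epsilon^p}(t)=\delta(t)\sum_{\lambda\in\Lambda_p}d(\lambda)\,\Theta_{f_\lambda}(t).
\]
This depends only on $f$, and is an intertwiner by Proposition \ref{PropSwap} and \eqref{EqCyc}. By (1) and Lemma \ref{LemInt}(1), the same then holds for every $\epsilon$.

On $t^{\alpha_i}=q^{-2m}$ we have $t^{n(z)}z^{-m\alpha_i}=(\zeta_{\epsilon_{i+1}}/\zeta_{\epsilon_i})^m\,t^{n(\sigma_iz)}$. So Proposition \ref{PropPsi}(4) gives, on this divisor,
\begin{equation}\label{EqQuasi}
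E_i^m\Psi_f^{\sigma_i\epsilon}(t)=-(\zeta_{\epsilon_i}/\zeta_{\epsilon_{i+1}})^m\,E_i^m\Psi_f^\epsilon(t).
\end{equation}
This proves the first half of (2). The second half follows from (1), as $C_i(t)=1$ there.

By Proposition \ref{PropPsi}(3), the residue of $\Psi_f^\epsilon$ along $t^{\alpha_i}=q^{2m}$ is $(-1)^m\kappa_mF_i^mE_i^m\Psi_f^{\sigma_i\epsilon}(\sigma_it)$. Together with \eqref{EqQuasi} and $\zeta_+/\zeta_-=-\theta$, this proves (3). It also shows that the residue vanishes if $\epsilon_i=\epsilon_{i+1}$. This gives (4) for simple roots, and the general case follows from (1) by induction on the height, as in Proposition \ref{PropPsi}(2).
\end{proof}

For $\omega=(m,s)\in\Omega_k$, with $\mu$ and $\hat s$ as in the introduction, and for $\eta\in\{\pm\}^{N-2k}$, put
\[
t_\omega=\hat sq^{-\mu}=(s_1q^{-m_1},s_1q^{m_1},\ldots,s_kq^{-m_k},s_kq^{m_k},s_{k+1},\ldots,s_{N-k}),\qquad\epsilon_\eta=(+,-,\ldots,+,-,\eta).
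\]
As the $s_j$ are distinct, every $\psi_a$ is regular at $t_\omega$.

\begin{Def}
The \emph{Fourier transform} of $f\in H_X(V)$ is
\[
\mcF_{\omega,\eta}f=\Bigg(\prod_{j=1}^k\frac{\theta^{m_j/2}\,q^{-m_j(m_j+1)/2}}{[m_j]!}\,E_{2j-1}^{m_j}\Bigg)\Psi_f^{\epsilon_\eta}(t_\omega)\ \in\ V[\mu]=H_\omega(V).
\]
\end{Def}

The operators in the product commute. By Lemmas \ref{LemPsi} and \ref{LemInt}(2), $\mcF_{\omega,\eta}$ is an intertwiner $H_X\to H_\omega$. It vanishes on the part of $H_X$ supported on $\Lambda_p$ unless $\eta$ has exactly $p-k$ plus signs, and there are $\binom{N-2k}{p-k}$ such $\eta$. The following statement thus contains Theorems \ref{TheoA} and \ref{TheoB}.

\begin{Theorem}\label{TheoMain}
For all $V\in\mcC$ and $f,g\in H_X(V)$,
\begin{equation}\label{EqPlanch}
\langle f,g\rangle=\sum_{k}\ \sum_{\eta\in\{\pm\}^{N-2k}}\ \int_{\Omega_k^+}\langle\mcF_{\omega,\eta}f,\mcF_{\omega,\eta}g\rangle\,d\omega ,
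\end{equation}
and $\mcF$ extends to a unitary equivalence
\[
L^2(X)\ \longrightarrow\ \bigoplus_k\int_{\Omega_k^+}^\oplus H_\omega\otimes\C^{\{\pm\}^{N-2k}}\,d\omega .
\]
\end{Theorem}

Before giving the proof, we look at the smallest cases.

\begin{Exa}
Let $N=2$ and $u=t_1/t_2$. Let $V$ be the three-dimensional module with a unit vector $v_0\in V[0]$, and let $a\in\mcI(V)$ be the trace-free part of $Z$, suitably scaled. Then
\[
\psi_a(z,t)=\Big(z_2+z_1\frac{1-q^2u}{u-q^2}\Big)v_0,\qquad(a^*a)(z)=z_1^2+z_2^2-(q^2+q^{-2})z_1z_2 .
\]
Let $f$ equal $a/d(\lambda)$ on one orbit $\lambda=\{z_1>0>z_2\}$, and zero elsewhere. In \eqref{EqPlanch} for $\|f\|^2$, the series $k=0$ contributes $z_1^2+z_2^2+2q^2|z_1z_2|$. The series $k=1$ contributes the missing amount $(q^{-2}-q^2)|z_1z_2|$, all of it from $m=1$.

For $N=3$ and $p=2$, the spherical series $H_{0,s}$ occur three times, and the series $H_{(m,-m,0),(s_1,s_1,s_2)}$ occur once.
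\end{Exa}

\begin{Rem}
The equivalence class of $L^2(X_p)$ does not depend on $\zeta_\pm$. The labels $(k,m,\eta)$ are the discrete labels of the tempered dual of $GL(N,\R)$, with the continuous parameters running over circles instead of lines. So the answer has the form of a base change, as in \cite{BP}. Since $\Omega_k$ has dimension $N-k$, discrete series modulo the centre occur only for $N=1$ and for $(N,p)=(2,1)$. In the latter case they come in pairs, with parameters $s$ and $-s$, for each $m$ and each central character.
\end{Rem}

\subsection{Proof of Theorem \ref{TheoMain}}

To prove \eqref{EqPlanch}, we may assume that $f$ and $g$ are supported on the same $\Lambda_p$. For $\epsilon$ with $p$ plus signs, put
\[
B^\epsilon(t)=\langle\Psi_f^\epsilon(t^\dagger),\Psi_g^\epsilon(t)\rangle,\qquad B=B^{\epsilon^p}.
\]
By \eqref{EqCUnit} and Lemma \ref{LemPsi}(1),
\begin{equation}\label{EqBSym}
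B^{w\epsilon}(wt)=B^\epsilon(t),\qquad w\in\Sym(N).
\end{equation}
Any two $z,z'\in\LL^N$ with the same sign pattern satisfy $z'=zq^{-2\beta}$ with $\beta=n(z')-n(z)$. So if we insert \eqref{EqDefPsi} in $B$, Proposition \ref{PropOrth} leaves only the terms $z=z'$, and
\begin{equation}\label{EqStart}
\CT B=p!\,(N-p)!\,\langle f,g\rangle .
\end{equation}

From now on, the indices $a,a'$ lie in $\{1,\ldots,p\}$ and the indices $b,b'$ in $\{p+1,\ldots,N\}$. Put
\[
D(t)=\prod_{a,b}\prod_{l=1}^L(1-q^{2l}t_b/t_a).
\]
By Lemma \ref{LemPsi}(4), $Y=D\Psi_f^{\epsilon^p}$ and $G(t)=D(t)D(t^{-1})B(t)$ are Laurent polynomials.

\begin{Lem}\label{LemWheel}
For $1\le l,m\le L$, $a\neq a'$ and $b\neq b'$, the polynomial $G$ vanishes on
\[
\{t_a/t_b=q^{-2m},\ t_{a'}/t_b=q^{-2l}\}\qquad\text{and on}\qquad\{t_a/t_b=q^{-2m},\ t_a/t_{b'}=q^{-2l}\}.
\]
\end{Lem}

\begin{proof}
By \eqref{EqBSym}, $G$ is invariant under $\Sym(p)\times\Sym(N-p)$. So we may assume $l\le m$, $a=p$ and $b=p+1$, with $a'=p-1$ in the first case and $b'=p+2$ in the second. Put $i=p-1$, respectively $i=p+1$, and $j=m-l$. The point $t'=t^\dagger$ then satisfies
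\[
t'^{\,\alpha_p}=q^{2m},\qquad t'^{\,\alpha_i}=q^{-2j},\qquad 0\le j<m .
\]
It suffices to show that $Y(t')=0$.

By Lemma \ref{LemPsi}(3), $Y$ takes values in $F_p^mV[m\alpha_p]$ on the first of these divisors. By Lemma \ref{LemPsi}(2), $E_i^jY$ vanishes on the second, also for $j=0$. Both statements hold at generic points, hence everywhere on the divisors. So $Y(t')=F_p^mv$ with $v\in V[m\alpha_p]$ and $E_i^jF_p^mv=0$. By \eqref{EqRel}, $F_p^mE_i^jv=0$.

The weight of $E_i^jv$ has inner product $2m-j\geq m$ with $\alpha_p$, so $F_p^m$ is injective on this weight space. Thus $E_i^jv=0$. The weight of $v$ has inner product $-m\le-j$ with $\alpha_i$, so $E_i^j$ is injective on that weight space. Hence $v=0$.
\end{proof}

A \emph{matching} is a set $\mfm$ of triples $(a,b,m)$, with $1\le m\le L$, in which no index $a$ or $b$ occurs twice. Let $B_\mfm$ be the iterated residue of $B$ along the divisors $t_a/t_b=q^{-2m}$, $(a,b,m)\in\mfm$. At a generic point of their intersection, these divisors are transversal and are the only possible poles, so the order of the residues is irrelevant. Let $T_\mfm$ be the compact torus in this intersection on which $|t_a|=q^{-m}$ and $|t_b|=q^m$ for $(a,b,m)\in\mfm$, and on which the unmatched coordinates have modulus $1$. We give it the invariant probability measure.

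\begin{Lem}\label{LemShift}
The function $B_\mfm$ is regular on $T_\mfm$, and $\CT B=\sum_\mfm\int_{T_\mfm}B_\mfm$.
\end{Lem}

\begin{proof}
Let $D_\mfm$ be the product of those factors of $D$ in which both indices are unmatched. We claim that
\begin{equation}\label{EqBm}
B_\mfm=\frac{G_\mfm(t)}{D(t)\,D_\mfm(t^{-1})},
\end{equation}
where $G_\mfm$ is a Laurent polynomial on the intersection of the divisors which has the vanishing property of Lemma \ref{LemWheel} for unmatched indices.

This holds for $\mfm=\emptyset$. Suppose it holds for $\mfm$, and add a triple $(a,b,m)$. On $t_a=q^{-2m}t_b$, the other factors of $D_\mfm(t^{-1})$ with indices $(a,b)$ become non-zero constants. The factors $1-q^{2l}t_{a'}/t_b$ and $1-q^{2l}t_a/t_{b'}$ become pairwise non-associate irreducible elements. Each of them divides the restriction of $G_\mfm$, by the vanishing property, so we can cancel them all. None of them vanishes identically on a locus of Lemma \ref{LemWheel} in the remaining indices, so the quotient again has the vanishing property. This proves the claim.

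The polynomial $D(t)$ has no zeros in the region where $|t_a|\geq1\geq|t_b|$ for all $a,b$. Inside this region, \eqref{EqBm} shows that $B_\mfm$ has poles only along divisors $t_a/t_b=q^{-2l}$ with \emph{both} $a$ and $b$ unmatched. In particular $B_\mfm$ is regular on $T_\mfm$.

Fix $R>q^{-2L}$. As $B$ is holomorphic where all $|t_a/t_b|>q^{-2L}$, the number $\CT B$ is the mean of $B$ over $|t_a|=R$, $|t_b|=1$. Now shrink the circles of $t_1,\ldots,t_p$ to the unit circle, one after another. Suppose that, on reaching $t_a$, we have a term $B_\mfm$ in which $\mfm$ uses only indices smaller than $a$ from the first block, the coordinates $t_a,\ldots,t_p$ have modulus $R$, and the other coordinates are placed as on $T_\mfm$. For generic values of the other coordinates, we cross simple poles at $t_a=q^{-2m}t_b$ with $b$ unmatched. Each contributes the mean of $B_{\mfm\cup\{(a,b,m)\}}$, taken with $|t_b|=1$. In that term we may move $t_b$ to the circle of radius $q^m$, since $a$ and $b$ are now matched and we stay in the region above. After $p$ steps, each matching has appeared exactly once.
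\end{proof}

\begin{Lem}\label{LemRes}
Let $\omega=(m,s)\in\Omega_k$, and let $\eta$ have $p-k$ plus signs. The iterated residue of $B^{\epsilon_\eta}$ along the divisors $t^{\alpha_{2j-1}}=q^{-2m_j}$, $1\le j\le k$, takes at $t_\omega$ the value
\[
\prod_{j=1}^k(q^{-m_j}-q^{m_j})\cdot\langle\mcF_{\omega,\eta}f,\mcF_{\omega,\eta}g\rangle .
\]
\end{Lem}

\begin{proof}
Put $\epsilon=\epsilon_\eta$ and $\sigma=\sigma_1\sigma_3\cdots\sigma_{2k-1}$, so that $\sigma t_\omega^\dagger=t_\omega$. The function $\Psi_g^\epsilon$ is regular at $t_\omega$. The roots $\alpha_{2j-1}$ are mutually orthogonal, so we can apply Lemma \ref{LemPsi}(3) to each in turn. The iterated residue of $\Psi_f^\epsilon$ at $t_\omega^\dagger$ is therefore
\[
\prod_{j=1}^k\big(-\theta^{m_j}\kappa_{m_j}F_{2j-1}^{m_j}E_{2j-1}^{m_j}\big)\,\Psi_f^\epsilon(t_\omega).
\]
Passing from $t$ to $t^\dagger$ changes the sign of each residue. As $F_i^*=E_i$, the lemma follows from the value of $\kappa_m$.
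\end{proof}

\begin{proof}[Proof of \eqref{EqPlanch}]
There are $\frac{p!\,(N-p)!}{k!\,(p-k)!\,(N-p-k)!}$ sets of $k$ disjoint pairs $(a,b)$. Given such a set and a list $\eta$ with $p-k$ plus signs, there is a permutation taking $\epsilon^p$ to $\epsilon_\eta$ and the pairs to $(1,2),\ldots,(2k-1,2k)$. By \eqref{EqBSym} and Lemma \ref{LemRes}, the matchings on this set of pairs contribute
\[
\int_{\Omega_k}\langle\mcF_{\omega,\eta}f,\mcF_{\omega,\eta}g\rangle\,d\omega
\]
to the sum in Lemma \ref{LemShift}. Here we use that the integrand vanishes if some $m_j>L$. Average over the $\binom{N-2k}{p-k}$ choices of $\eta$ and use \eqref{EqStart}. This gives
\[
\langle f,g\rangle=\sum_k\frac1{k!\,(N-2k)!}\sum_\eta\int_{\Omega_k}\langle\mcF_{\omega,\eta}f,\mcF_{\omega,\eta}g\rangle\,d\omega .
\]
By \eqref{EqBSym} and Lemma \ref{LemRes} again, the integrand is invariant under permutations of the pairs $(m_j,s_j)$, $j\le k$, and under permutations of the pairs $(\eta_l,s_{k+l})$. So we may replace $\Omega_k$ by $\Omega_k^+$ and drop the factorials.
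\end{proof}

It remains to show that $\mcF$ is surjective.

\begin{Lem}\label{LemInd}
For each $\omega\in\Omega_k$, the intertwiners $\mcF_{\omega,\eta}$, $\eta\in\{\pm\}^{N-2k}$, are linearly independent.
\end{Lem}

\begin{proof}
Put $\mathbf E=\prod_jE_{2j-1}^{m_j}$. We first find $V$ and $a\in\mcI(V)$ such that the Laurent polynomial $z\mapsto\mathbf E\psi_a(z,t_\omega)$ is non-zero. Choose a dominant $\nu$ with $(\nu,\alpha_{2j-1})=m_j$ for $j\le k$. Let $V$ be dual to the finite-dimensional module $\ad(U)K_{-2\nu}$, and let $a$ be the canonical invariant element. One component of $a$ is $K_{-2\nu}$, so one component of $\psi_a$ is
\[
z^\nu\prod_{i<j}\frac{t_i-t_j}{q^{-2\nu_i}t_i-q^{-2\nu_j}t_j}.
\]
As the $s_j$ are distinct, this has a non-zero iterated residue at $t_\omega^\dagger$ along the divisors $t^{\alpha_{2j-1}}=q^{2m_j}$. By Proposition \ref{PropPsi}(3), $\mathbf E\psi_a(\,\cdot\,,t_\omega)\neq0$.

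Lists $\eta$ with different numbers of plus signs give maps supported on different $\Lambda_p$, so we may fix $p$. Parametrize $\lambda\in\Lambda_p$ by its standard ordering $\zeta q^{-2n}$, and let $f^\lambda$ equal $a/d(\lambda)$ at $\lambda$ and zero elsewhere. Up to a non-zero constant,
\[
\mcF_{\omega,\eta}f^\lambda=\sum_{w:\ w\epsilon^p=\epsilon_\eta}\sgn(w)\,t_\omega^{wn}\ \mathbf E\psi_a\big(w(\zeta q^{-2n}),t_\omega\big).
\]
As a function of $n$, the term of $w$ is a non-zero combination of characters whose unimodular part is $n\mapsto(w^{-1}\hat s)^n$.

These unimodular parts are distinct as $w$ runs over all terms for all $\eta$. Indeed, if $w^{-1}\hat s=w'^{-1}\hat s$, then $w'w^{-1}$ can only interchange positions $2j-1$ and $2j$ with $j\le k$. Since both $w\epsilon^p$ and $w'\epsilon^p$ have the signs $(+,-)$ there, $w=w'$. The lemma now follows from the linear independence of characters.
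\end{proof}

\begin{proof}[End of the proof of Theorem \ref{TheoMain}]
By \eqref{EqPlanch}, $\mcF$ extends to an isometric intertwiner. Let $e$ be the projection onto its range. For each $V$, the dimensions of the spaces $H_\omega(V)$ are bounded, so the separable $C^*$-algebra generated by the tube algebra in these representations is of type I. The $H_\omega$ with $\omega\in\sqcup_k\Omega_k^+$ are irreducible and pairwise inequivalent. Hence, by \cite[\S8.6]{Di}, $e=\int^\oplus1\otimes e(\omega)\,d\omega$ for projections $e(\omega)$ on $\C^{\{\pm\}^{N-2k}}$.

There are countably many irreducible $V$, and each $H_X(V)$ has countable dimension. So for almost every $\omega$, the operator $1\otimes(1-e(\omega))$ annihilates $(\mcF_{\omega,\eta}f)_\eta$ for all $V$ and $f$. By Lemma \ref{LemInd}, $e(\omega)=1$ for such $\omega$. Therefore $e=1$.
\end{proof}

\end{document}
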